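\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\KL}{D_{\rm KL}}

\title{A short proof of linear convergence\\ for the adapted Sinkhorn algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eckstein and Pammer introduced a version of Sinkhorn's algorithm for entropic causal and bicausal optimal transport and showed that it converges linearly for bounded costs. We give a short, self-contained proof of their theorem. First, we bound the densities of the iterates using Jensen's inequality. We then prove one inequality between two iterates, which shows that the iterates form a Cauchy sequence and also gives the rate. Strong duality and dual attainment, which the original proof has to establish beforehand, follow from the convergence. Our bound on the number of iterations is exponential, rather than doubly exponential, in the number of time steps.
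\end{abstract}

\section{Introduction}

When two stochastic processes are coupled, it is often natural to require that neither can anticipate the other. Adapted optimal transport (AOT) adds this requirement, in one or both directions, to the classical transport problem. It is used in multistage optimization (see, e.g., \cite{PP}), mathematical finance (see, e.g., \cite{BBBE}) and the generation of time series (see, e.g., \cite{Xu}). This paper concerns the convergence of a basic algorithm for its entropic version.

\subsection{Entropic adapted optimal transport}
Let $\mu$ and $\nu$ be the laws of two processes with $N$ time steps, let $P=\mu\otimes\nu$, and let $c$ be a bounded cost. The problem is
\begin{equation}\tag{Entropic-AOT}\label{eq:primal}
E:=\inf_{\pi\in\Pi_\bullet(\mu,\nu)}\int c\,d\pi+\KL(\pi,P),
\end{equation}
where $\Pi_\bullet(\mu,\nu)$ is the set of either causal or bicausal couplings (see \cite{BBLZ} and Section~\ref{sec:setting}). A regularization parameter other than one can be absorbed into $c$. The bicausal problem can be solved by backward induction \cite{PW}, and its Markovian case is studied in \cite{EK}.

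\subsection{Sinkhorn's algorithm}
Eckstein and Pammer \cite{EP} solve \eqref{eq:primal} by alternating entropic projections onto two sets whose intersection is $\Pi_\bullet(\mu,\nu)$. Their main result on this algorithm \cite[Theorem 6.11]{EP} states that the dual value $E^{(k)}$ after $k$ pairs of projections satisfies
\[
E-E^{(k)}\le\rho^k\,\big(E-E^{(0)}\big),
\]
where $\rho<1$ depends only on $N$ and $\|c\|_\infty$, and that the normalized potentials converge linearly in $L^2(P)$. We prove both statements in Theorem~\ref{thm:main}, with $\rho=1-e^{-(16N+8)\|c\|_\infty}$.

The proof in \cite{EP} follows Carlier's strong convexity argument for multimarginal transport \cite{Ca}, which builds on \cite{BT}. It compares each iterate with a dual optimizer, and much of the work goes into providing that optimizer. This takes a duality theorem, proved by a minimax argument on refined topologies, dual attainment via Koml\'os' lemma, and adapted Schr\"odinger equations, from which the optimizer is bounded \cite[Proposition 5.2, Lemmas 6.7 and 6.8]{EP}. Eckstein and Lakhal \cite{EL} extend the convexity argument to general linear constraints. They assume strong duality and bounds on the iterates and the optimizer, so these steps are still needed to apply their result to AOT.

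\subsection{Method of proof}
We keep three ingredients of the earlier proofs: the recursive formula for a projection and the orthogonality of the dual spaces, both from \cite{EP}, and the use of strong convexity, as in \cite{Ca}. All three are proved below. The simplification comes from two changes.

First, we bound the iterates directly (Lemma~\ref{lem:bounds}). In the bicausal case, every projection decreases the conditional partition function at every time and along every path. In the causal case, it suffices to compare with the cost $c=0$. The resulting bound on the log-densities is linear in $N$. In \cite{EP}, each potential is instead estimated through the later components of the other, which gives a bound exponential in $N$.

Second, we compare an iterate with a \emph{later iterate} rather than with an optimizer (Lemma~\ref{lem:compare}). The resulting inequality gives both the existence of the limit and the rate, and the limit is immediately seen to be optimal. Thus no duality theorem, compactness argument or first order condition is needed. For $N=1$, constructing the optimizer as the limit of the iteration is a classical idea, see, e.g., \cite{CGP}. That each half-step of a two-block method contracts is also known in convex optimization, see \cite{Bo}.

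\subsection{Structure of the paper}
Section~\ref{sec:setting} fixes the notation and records two elementary lemmas. Section~\ref{sec:sinkhorn} describes the iterates, bounds them and proves the theorem.

\section{Setting, notation and preliminary results}\label{sec:setting}

\subsection{Notation}
Let $\X=\X_1\times\dots\times\X_N$ and $\Y=\Y_1\times\dots\times\Y_N$ be products of Polish spaces, with coordinate maps $X_t$ and $Y_t$, and write $x_{1:t}=(x_1,\dots,x_t)$. Let $\mu$ and $\nu$ be probability measures on $\X$ and $\Y$. The cost $c$ is Borel, and $M>0$ is a constant with $|c|\le M$. We write $\|\cdot\|$ for the norm of $L^2(P)$, and $pP$ for the measure with density $p$ with respect to $P$. The relative entropy is $\KL(\pi,\gamma)=\int\log\frac{d\pi}{d\gamma}\,d\pi$ if $\pi\ll\gamma$, and $+\infty$ otherwise.

Fix Borel versions $\mu_t=\mu_t(dx_t\mid x_{1:t-1})$ and $\nu_t=\nu_t(dy_t\mid y_{1:t-1})$ of the transition kernels. For a bounded Borel function $w$ on $\X\times\Y$ and $0\le t\le N$, let $P_tw$ be the function of $(x_{1:t},y_{1:t})$ obtained by integrating $w$ against $\mu_s\otimes\nu_s$ for $s=N,\dots,t+1$. This is an everywhere defined version of the conditional expectation under $P$.

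\subsection{Constraints and dual spaces}
A probability measure on $\X\times\Y$ is \emph{causal} if, for all $t<N$, the variables $X_{t+1}$ and $Y_{1:t}$ are conditionally independent given $X_{1:t}$. It is \emph{anticausal} if the same holds with $X$ and $Y$ exchanged.

Let $\mathcal A_t$ be the space of bounded Borel functions $f_t(x_{1:t},y_{1:t-1})$ with $\int f_t\,d\mu_t=0$. Let $\mathcal B_t$ be the space of bounded Borel functions $g_t(x_{1:t-1},y_{1:t})$ with $\int g_t\,d\nu_t=0$. Set
\[
\Q_1=\{\pi\text{ causal with first marginal }\mu\},\qquad \Hc_1=\mathbb R+\mathcal A_1+\dots+\mathcal A_N .
\]
The second constraint depends on the problem:
\begin{align*}
\text{causal case:}\quad&\Q_2=\{\pi\text{ with second marginal }\nu\},&&\Hc_2=\{g(y)\text{ bounded Borel}\},\\
\text{bicausal case:}\quad&\Q_2=\{\pi\text{ anticausal with second marginal }\nu\},&&\Hc_2=\mathbb R+\mathcal B_1+\dots+\mathcal B_N .
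\end{align*}
In both cases $P\in\Pi_\bullet(\mu,\nu)=\Q_1\cap\Q_2$. The dual problem is to maximize
\[
D(h):=\int\big(h-e^{h-c}+1\big)\,dP\qquad\text{over }h\in\Hc_1+\Hc_2 .
\]
For $f=f_0+\dots+f_N\in\Hc_1$, with $f_0\in\mathbb R$ and $f_t\in\mathcal A_t$, we have $P_tf=f_0+\dots+f_t$, and we write $f_{>t}=f-P_tf$. The same notation applies to $g\in\Hc_2$. This includes the causal case, since $P_tg-P_{t-1}g\in\mathcal B_t$ for every bounded Borel function $g(y)$.

\begin{lemma}[Dual spaces]\label{lem:spaces}
\leavevmode
\begin{itemize}
\item[(i)] A probability measure $\pi$ lies in $\Q_i$ if and only if $\int u\,d\pi=\int u\,dP$ for all $u\in\Hc_i$.
\item[(ii)] If $f\in\Hc_1$ and $g\in\Hc_2$, and one of them has $P$-mean zero, then $\|f+g\|^2=\|f\|^2+\|g\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\pi\in\Q_1$ exactly when, for every $t$, the conditional law of $X_t$ given $(X_{1:t-1},Y_{1:t-1})$ is $\mu_t$. This means that $a-\int a\,d\mu_t$ has $\pi$-integral zero for all bounded Borel $a(x_{1:t},y_{1:t-1})$, and these differences are the elements of $\mathcal A_t$. The claim for $\Q_2$ is symmetric in the bicausal case and immediate in the causal case.

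(ii) For $s,t\ge1$ we have $\int f_sg_t\,dP=0$: integrate first in $x_s$ if $s\ge t$, and first in $y_t$ if $s<t$. Hence $\int fg\,dP=f_0g_0=0$.
\end{proof}

Suppose that $h\in\Hc_1+\Hc_2$ and that $e^{h-c}P$ is a probability measure. Part (i) then gives the usual identity for entropic projections (cf.~\cite{Cs}):
\begin{equation}\label{eq:pyth}
\int c\,d\pi+\KL(\pi,P)=\int h\,dP+\KL(\pi,e^{h-c}P)\qquad\text{for all }\pi\in\Pi_\bullet(\mu,\nu).
\end{equation}

\begin{lemma}[Strong convexity]\label{lem:convex}
If $p,q$ are probability densities with values in $[\sigma,1/\sigma]$, where $\sigma>0$, then
\[
\KL(pP,qP)\ge\frac\sigma2\max\big\{\|p-q\|^2,\ \|\log p-\log q\|^2\big\}.
\]
\end{lemma}

\begin{proof}
The left side is the $P$-integral of $p\log(p/q)-p+q$. This is the first order Taylor remainder of $z\log z$ expanded at $q$ and evaluated at $p$. It is also that of $e^z$ expanded at $\log p$ and evaluated at $\log q$. Both functions have second derivative at least $\sigma$ on the relevant interval.
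\end{proof}

\section{Sinkhorn's algorithm}\label{sec:sinkhorn}

\begin{definition}[Sinkhorn iterates]\label{def:sink}
Let $\pi_0=e^{-c}P/\int e^{-c}\,dP$. For $j\ge1$ let
\[
\pi_j=\argmin_{\pi\in\Q_i}\KL(\pi,\pi_{j-1}),\qquad\text{where $i=1$ for odd $j$ and $i=2$ for even $j$.}
\]
\end{definition}
The index $j$ counts single projections, so the $k$-th iterate of \cite{EP} is $\pi_{2k}$.

\subsection{Dual steps and uniform bounds}
Given $g\in\Hc_2$, the \emph{causal step} produces $f\in\Hc_1$ as follows. Put $w_N=g-c$ and, for $t=N,\dots,1$,
\begin{equation}\label{eq:step}
a_t=\log\int e^{w_t}\,d\nu_t,\qquad w_{t-1}=\int a_t\,d\mu_t,\qquad f_t=w_{t-1}-a_t\in\mathcal A_t .
\end{equation}
Then set $f=-w_0+f_1+\dots+f_N$. The recursion is that of \cite[Lemma 6.4]{EP}. The inequalities in the next lemma are the source of our bounds.

\begin{lemma}[Causal step]\label{lem:step}
We have $e^{f+g-c}P\in\Q_1$. Moreover, for all $0\le t\le N$ and $f'\in\Hc_1$,
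\begin{equation}\label{eq:sandwich}
P_t(g-c)\ \le\ w_t\ =\ \log P_t\,e^{f_{>t}+g-c}\ \le\ \log P_t\,e^{f'_{>t}+g-c}.
\end{equation}
\end{lemma}

\begin{proof}
By telescoping, $f_{>t}+g-c=w_t+\sum_{s>t}(w_s-a_s)$. Each factor $e^{w_s-a_s}$ is a probability density in $y_s$ with respect to $\nu_s$, which gives the equality in \eqref{eq:sandwich}. Taking $t=0$, we see that $e^{f+g-c}P$ is the law obtained by drawing $x_s$ from $\mu_s$ and then $y_s$ from $e^{w_s-a_s}\nu_s$, for $s=1,\dots,N$. It therefore lies in $\Q_1$. Finally, Jensen's inequality, applied once to $\nu_t$ and once to $\mu_t$, gives
\[
P_{t-1}w_t\ \le\ w_{t-1}=\int(f'_t+a_t)\,d\mu_t\ \le\ \log\int e^{f'_t+a_t}\,d\mu_t=\log P_{t-1}\,e^{f_t'+w_t}.
\]
Both inequalities in \eqref{eq:sandwich} follow by backward induction from $w_N=g-c$.
\end{proof}

The step in the other direction produces, from $f\in\Hc_1$, a function $g\in\Hc_2$ with $e^{f+g-c}P\in\Q_2$. In the bicausal case it is \eqref{eq:step} with the roles of $x$ and $y$ exchanged. In the causal case it is
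\begin{equation}\label{eq:normal}
g(y)=-\log\int e^{f(x,y)-c(x,y)}\,\mu(dx).
\end{equation}
Start from the constants $f^0=0$ and $g^0=-\log\int e^{-c}\,dP$. Obtain $(f^j,g^j)$ from $(f^{j-1},g^{j-1})$ by updating $f$ if $j$ is odd and $g$ if $j$ is even. Write
\[
h_j=f^j+g^j,\qquad p_j=e^{h_j-c},\qquad E_j=D(h_j)=\int h_j\,dP .
\]
These functions describe the iterates of Definition~\ref{def:sink}. Indeed, let $\Q_i$ be the set used in step $j+1$. Then $p_{j+1}P\in\Q_i$ and $h_{j+1}-h_j\in\Hc_i$, so Lemma~\ref{lem:spaces}(i) gives
\[
\KL(\pi,p_jP)=\KL(\pi,p_{j+1}P)+E_{j+1}-E_j\qquad\text{for all }\pi\in\Q_i .
\]
Hence $p_{j+1}P$ is the unique projection of $p_jP$ onto $\Q_i$. By induction,
\begin{equation}\label{eq:gain}
\pi_j=p_jP\qquad\text{and}\qquad\Delta_j:=E_{j+1}-E_j=\KL(\pi_{j+1},\pi_j)\ge0 .
\end{equation}
From now on, let
\[
\sigma:=e^{-(8N+4)M}.
\]

\begin{lemma}[Uniform bounds]\label{lem:bounds}
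For all $j\ge 0$ and $1\le t\le N$ we have $|f^j_t|\le2M$, and in the bicausal case also $|g^j_t|\le 2M$. In both cases, $\sigma\le p_j\le1/\sigma$.
\end{lemma}

\begin{proof}
Consider a causal step with input $g$. To prove $|f_t|\le 2M$, it suffices to find a function $b_t$ that does not depend on $x_t$ and satisfies $|w_t-b_t|\le M$. Indeed, $a_t$ and $w_{t-1}$ are then both within $M$ of $\log\int e^{b_t}\,d\nu_t$.

\emph{Causal case.} Here $g$ depends only on $y$. If $c$ is replaced by $0$, the recursion \eqref{eq:step} produces $b_t=\log P_te^g$ in place of $w_t$, and this depends only on $y_{1:t}$. The map $w_t\mapsto w_{t-1}$ is monotone and commutes with adding constants. Hence $|w_t-b_t|\le M$.

\emph{Bicausal case.} Take $b_t=P_tg=g_0+\dots+g_t$, and consider the conditional partition functions
\[
Z_t^j=P_t\exp\big(f^j_{>t}+g^j_{>t}-c\big).
\]
If step $j$ is a causal step, subtracting $b_t$ from \eqref{eq:sandwich} with $f'=f^{j-1}$ gives
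\[
-M\ \le\ w_t-b_t\ =\ \log Z^j_t\ \le\ \log Z_t^{j-1}.
\]
By symmetry, $Z^j_t\le Z^{j-1}_t$ holds for the other steps as well. Since $Z^0_t=P_te^{-c}\le e^M$, we conclude that $|w_t-b_t|\le M$. The bound on $g^j_t$ is symmetric.

It follows that the oscillation (supremum minus infimum) of $f^j$ is at most $4NM$. That of $g^j$ is at most $(4N+2)M$, where we use \eqref{eq:normal} in the causal case. Thus $\log p_j$ has oscillation at most $(8N+4)M$. As $p_j$ is a probability density, $\inf\log p_j\le0\le\sup\log p_j$, and the last claim follows.
\end{proof}

\subsection{Linear convergence}

\begin{lemma}[Comparison of two iterates]\label{lem:compare}
Let $1\le j\le n$ and $r=\|h_n-h_j\|$. Then
\begin{equation}\label{eq:key}
0\ \le\ E_n-E_j\ \le\ \sqrt{2\Delta_j/\sigma}\;r-\frac\sigma2\,r^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:gain}. Since $j\ge1$, we have $\pi_j\in\Q_i$ and $\pi_{j+1}\in\Q_{i'}$ with $\{i,i'\}=\{1,2\}$. Write $h_n-h_j=u+v$ with $u\in\Hc_i$, $v\in\Hc_{i'}$ and $\int u\,dP=0$. By Lemma~\ref{lem:spaces}, we have $\int(1-p_j)u\,dP=0$, $\int(1-p_{j+1})v\,dP=0$ and $\|v\|\le r$. Therefore
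\[
E_n-E_j+\KL(\pi_j,\pi_n)=\int(1-p_j)(u+v)\,dP=\int(p_{j+1}-p_j)\,v\,dP\le\|p_{j+1}-p_j\|\,r .
\]
Lemmas~\ref{lem:convex} and~\ref{lem:bounds} give $\KL(\pi_j,\pi_n)\ge\frac\sigma2r^2$ and, by \eqref{eq:gain}, $\|p_{j+1}-p_j\|^2\le2\Delta_j/\sigma$.
\end{proof}

As in \cite{EP}, we normalize a pair $(f,g)\in\Hc_1\times\Hc_2$ by setting $\tilde f=f-\int f\,dP$ and $\tilde g=g+\int f\,dP$.

\begin{theorem}[Linear convergence]\label{thm:main}
Let $c$ be Borel with $|c|\le M$, and consider either the causal or the bicausal problem. The dual problem has a maximizer $h^*=f^*+g^*$, whose normalized parts $\tilde f^*,\tilde g^*$ are $P$-a.s.\ unique. We have $D(h^*)=E$, and $\pi^*=e^{h^*-c}P$ is the unique optimizer of \eqref{eq:primal}. With $\rho=1-\sigma^2\in(0,1)$ and $C=2/\sigma$, for all $k\ge0$,
\begin{align}
0\le E-E_{2k}&\le\rho^k\,(E-E_0),\label{eq:values}\\
\|\tilde f^{2k}-\tilde f^*\|^2+\|\tilde g^{2k}-\tilde g^*\|^2&\le C\rho^k\,(E-E_0).\label{eq:potentials}
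\end{align}
\end{theorem}

\begin{proof}
\emph{The limit.} By \eqref{eq:pyth} with $\pi=P$, the nondecreasing sequence $(E_j)$ is bounded by $M$, so $\Delta_j\to0$. The right side of \eqref{eq:key} is nonnegative, which means that
\[
\|h_n-h_j\|^2\le8\Delta_j/\sigma^3\qquad\text{for }1\le j\le n .
\]
Thus $(h_j)$ is Cauchy in $L^2(P)$, and by Lemma~\ref{lem:spaces}(ii) so are $(\tilde f^j)$ and $(\tilde g^j)$. Call the limits $h^*$, $f^*$ and $g^*$.

We may choose $f^*\in\Hc_1$. Indeed, the components $f^j_t=P_tf^j-P_{t-1}f^j$ converge in $L^2(P)$ and are bounded by $2M$. Their limit is thus a bounded function of $(x_{1:t},y_{1:t-1})$ whose $\mu_t$-integral vanishes a.s., and subtracting this integral gives a version in $\mathcal A_t$. In the same way $g^*\in\Hc_2$ in the bicausal case. In the causal case, $g^*=h^*-f^*$ is a.s.\ bounded and is a limit of functions of $y$, so it too has a version in $\Hc_2$.

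\emph{Optimality.} By Lemma~\ref{lem:bounds}, $p_j\to p^*:=e^{h^*-c}$ in $L^2(P)$, and $\sigma\le p^*\le1/\sigma$ a.s. The conditions in Lemma~\ref{lem:spaces}(i) pass to the limit along odd and along even $j$, so $\pi^*=p^*P\in\Q_1\cap\Q_2$. Now \eqref{eq:pyth} with $h=h^*$ shows that $\pi^*$ is the unique optimizer, and that $E=\int h^*\,dP=D(h^*)=\lim_jE_j$. For any $h\in\Hc_1+\Hc_2$, Lemma~\ref{lem:spaces}(i) gives
\[
D(h^*)-D(h)=\int\big(e^{h-h^*}-1-(h-h^*)\big)\,d\pi^*\ge0,
\]
with equality only if $h=h^*$ a.s. So $h^*$ is the a.s.\ unique dual maximizer, and Lemma~\ref{lem:spaces}(ii) gives uniqueness of its normalized parts.

\emph{The rate.} The maximum over $r$ of the right side of \eqref{eq:key} is $\Delta_j/\sigma^2$. Letting $n\to\infty$, we get $\Delta_j\ge\sigma^2(E-E_j)$, that is,
\[
E-E_{j+1}\le\rho\,(E-E_j)\qquad\text{for }j\ge1 .
\]
For $k\ge1$ this yields $E-E_{2k}\le\rho^{2k-1}(E-E_1)\le\rho^k(E-E_0)$, which proves \eqref{eq:values}. Finally, \eqref{eq:pyth} with $\pi=\pi^*$ and $h=h_j$, together with Lemma~\ref{lem:convex}, gives for all $j\ge0$
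\begin{equation}\label{eq:gap}
E-E_j=\KL(\pi^*,\pi_j)\ge\frac\sigma2\,\|h_j-h^*\|^2 .
\end{equation}
By Lemma~\ref{lem:spaces}(ii), $\|h_{2k}-h^*\|^2$ is the left side of \eqref{eq:potentials}. This completes the proof.
\end{proof}

\begin{remark}[Primal values]
In \cite{EP}, the value after $k$ iterations is written both as the dual value $E_{2k}$, which is the quantity used in the proof there, and as the primal value $F_{2k}$, where
\[
F_j:=\int c\,d\pi_j+\KL(\pi_j,P)=E_0+\KL(\pi_j,\pi_0).
\]
The two can differ, because $\pi_{2k}$ need not lie in $\Q_1$. The upper bound \eqref{eq:values} also holds for $F_{2k}$, with a different $\rho$. To see this, let $G=E-E_0=\KL(\pi^*,\pi_0)$ and $j=2k\ge2$. By the Cauchy--Schwarz inequality, Lemma~\ref{lem:convex}, \eqref{eq:values} and \eqref{eq:gap},
\begin{align*}
E-F_j&=\int(p^*-p_j)(h^*-h_0)\,dP-\KL(\pi_j,\pi^*)\le\frac2\sigma\,\rho^{k/2}\,G,\\
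\sigma^2G\le E_j-E_0&=\int(p^*-p_0)(h_j-h_0)\,dP-\KL(\pi_0,\pi_j)\le\frac2\sigma\sqrt{G\,\KL(\pi_j,\pi_0)} .
\end{align*}
The second line gives $\KL(\pi_j,\pi_0)\ge\sigma^6G/4$. Hence $E-F_{2k}\le m_kG$, where $m_k=\min\{1-\sigma^6/4,\ 2\rho^{k/2}/\sigma\}$. The numbers $m_k^{1/k}$ are less than one and tend to $\sqrt\rho$, so their supremum $\bar\rho$ is less than one and depends only on $N$ and $M$. As $F_0=E_0$, we obtain $E-F_{2k}\le\bar\rho^{\,k}(E-F_0)$ for all $k\ge0$.
\end{remark}

\end{document}
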